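\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Bmin}{B_{\min}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title[Frankl--F\"uredi--Kalai inequalities for flag building sets]{Frankl--F\"uredi--Kalai inequalities for flag building sets on supersolvable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aisbett showed that the $\gamma$-vector of a flag nestohedron is the $f$-vector of a flag simplicial complex. Nestohedra correspond to building sets on Boolean matroids. We prove the same conclusion, and hence the Frankl--F\"uredi--Kalai inequalities, for the Chow ring of every flag building set on a supersolvable matroid. This includes the moduli spaces $\Mbar_{0,n}$. We also show that the statement is false for arbitrary matroids: the matroid of the $8$-cycle has a flag building set with $\gamma$-vector $(1,5,2,1)$.
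\end{abstract}

\maketitle

\section{Introduction}

A building set $B$ on a matroid $M$ determines a simplicial complex $\Delta(B)$, the \emph{nested set complex}, and a graded ring, the \emph{Chow ring} of Feichtner and Yuzvinsky \cite{fy} (see Section 2). We write $H(B)$ for the Hilbert series of this ring. If $M$ is Boolean then $\Delta(B)$ is dual to the nestohedron $P_B$, and $H(B)$ is the $h$-polynomial of $P_B$. If $M$ comes from a complex hyperplane arrangement then $H(B)$ lists the even Betti numbers of the wonderful compactification of De Concini and Procesi \cite{dp}.

The polynomial $H(B)$ is symmetric, of degree $d$ say. So there is a unique polynomial $\gamma(B)=\gamma_0+\gamma_1u+\gamma_2u^2+\cdots$ with
$$H(B)(t)=(1+t)^d\,\gamma(B)(u),\qquad u=\frac{t}{(1+t)^2}.$$
Its coefficients form the \emph{$\gamma$-vector} of $B$. The $\gamma$-vector of a homology sphere is obtained from its $h$-polynomial in the same way. For a simplicial complex $\Gamma$ we put
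$$f(\Gamma)(u):=\sum_{\sigma\in\Gamma}u^{|\sigma|}.$$
A complex is \emph{flag} if its faces are the cliques of its graph, and $B$ is \emph{flag} if $\Delta(B)$ is.

Gal \cite{gal} conjectured that flag homology spheres have nonnegative $\gamma$-vectors, and Choi \cite{choi} has recently proved this. The following stronger statement is due to Nevo and Petersen.

\begin{conj}\label{npconj}
\cite[Conjecture 6.3]{np}. The $\gamma$-vector of a flag homology sphere satisfies the Frankl--F\"uredi--Kalai inequalities. That is, it is the $f$-vector of a balanced complex.
\end{conj}

By Frohmader's theorem \cite[Theorem 1.1]{fr}, the $f$-vector of a flag complex is also that of a balanced complex. The earlier results closest to ours are these.

\begin{itemize}
\item Aisbett \cite{ai} proved that $\gamma(B)$ is the $f$-polynomial of a flag complex whenever $B$ is a flag building set on a Boolean matroid.
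\item Aisbett \cite{ai2} and Volodin \cite{vol2} extended this to all spheres obtained from the boundary of a cross-polytope by edge subdivisions.
\item Coron, Ferroni and Li \cite{cfl} studied the matroid analogues of the two conjectures. They proved that $\gamma(B)$ is nonnegative for every flag building set on every matroid. For the building sets that they call complete, they showed that it is the $f$-polynomial of a simplicial complex, which is balanced when $B$ is the maximal building set. On Boolean matroids, completeness covers only the chordal nestohedra.
\end{itemize}

Our main result extends Aisbett's theorem, with its full conclusion, from Boolean to supersolvable matroids.

\begin{thm}\label{mainthm}
Let $B$ be a flag building set on a supersolvable matroid. Then $\gamma(B)=f(\Gamma(B))$ for a flag simplicial complex $\Gamma(B)$. Consequently $\gamma(B)$ satisfies the Frankl--F\"uredi--Kalai inequalities.
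\end{thm}

Besides Boolean matroids, the theorem applies to the matroids of chordal graphs, to the reflection arrangements of types $A$ and $B$, and to Dowling geometries. No compatibility between $B$ and the modular chain is assumed. In particular the theorem covers the supersolvable built matroids considered in \cite{cfl}, among them the one giving $\Mbar_{0,n}$. For these it replaces the simplicial complex of \cite{cfl} by a flag complex. We prove a stronger property that passes to joins and edge subdivisions (Theorem \ref{strongthm}), so the theorem of \cite{ai2,vol2} is included as well.

Since $\gamma(B)$ is nonnegative for all flag building sets, one would like to drop supersolvability altogether. This is impossible, even for graphic matroids.

\begin{thm}\label{counterthm}
For every $n\ge 8$ the matroid of the $n$-cycle has a flag building set $B$ with
$$\gamma(B)=1+(n-3)u+2u^2+u^3,$$
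which is not the $f$-polynomial of any simplicial complex. For $n=24$ there is a flag building set whose $\gamma$-vector also violates Macaulay's inequalities.
\end{thm}

A failure of Macaulay's inequalities was noted in \cite{cfl} for a class of building sets called bigenerated there. The point of Theorem \ref{counterthm} is that the examples are flag. Their nested set complexes are not spheres, so they do not contradict Conjecture \ref{npconj}, which we do not settle.

Section 2 collects the facts about building sets and Chow rings that we use. Section 3 constructs $\Gamma(B)$ and proves Theorem \ref{mainthm}. Section 4 describes the complex explicitly for $\Mbar_{0,n}$ and treats some further spheres. Section 5 proves Theorem \ref{counterthm}.

\section{Preliminaries}

Throughout, $M$ is a simple matroid on a nonempty set $E$. Flats are ordered by inclusion, and $X\vee Y$ is the closure of $X\cup Y$. A nonempty flat $X$ is \emph{connected} if $M|X$ is connected. A hyperplane is \emph{modular} if it meets every flat of rank two. The matroid is \emph{supersolvable} \cite{st2} if there is a chain of flats
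$$\emptyset=C_0<C_1<\cdots<C_r=E$$
in which each $C_{j-1}$ is a modular hyperplane of $M|C_j$. Intersecting this chain with a flat $X$ shows that $M|X$ is then supersolvable too.

A \emph{building set} on $M$ is a set $B$ of nonempty flats such that
\begin{itemize}
\item every connected flat lies in $B$;
\item if $F,G\in B$ and $F\cap G\neq\emptyset$, then $F\vee G\in B$.
\end{itemize}
This agrees with the definition used in \cite{fy}; see \cite{bd}. The connected flats form the smallest building set $\Bmin$. The \emph{factors} of a flat $X$ are the maximal members of $B$ contained in $X$. They are disjoint, and each component of $X$ lies in one of them. So $M|X$ is the direct sum of its restrictions to the factors.

A set $S\subseteq B$ is \emph{nested} if no antichain in $S$ with at least two members has its join in $B$. The following standard facts follow from the direct sum decomposition.
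\begin{itemize}
\item Two members of a nested set are comparable or disjoint. An antichain in a nested set is the set of factors of its join.
\item A nested set with join $X$ is the same thing as a choice, for each factor $F$ of $X$, of a nested set with greatest member $F$.
\item The nested sets with greatest member $F$ are the sets $S\cup\{F\}$, where $S$ is nested and $\bigvee S<F$.
\end{itemize}

Let $\max B$ be the set of maximal members of $B$. The faces of $\Delta(B)$ are the nested sets disjoint from $\max B$. For such a face $S$, the set $\widehat S:=S\cup\max B$ is nested. For a nested set $S$ and a flat $F$ we write
$$Z_S(F):=\bigvee\{G\in S\mid G<F\}.$$
We also put $[m]_t:=1+t+\cdots+t^{m-1}$, with $[0]_t=0$. We use the Chow ring only through the following formula.

\begin{thm}\label{fythm}
\cite{fy}. The Hilbert series of the Chow ring of $B$ is
$$H(B)=\sum_{S\text{ nested}}\ \prod_{F\in S}t\,[\rk F-\rk Z_S(F)-1]_t.$$
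It has degree $d=\rk E-|\max B|$.
\end{thm}

For a flat $X$, let $H^+(X)$ be the sum of those terms in Theorem \ref{fythm} with $\bigvee S=X$. Put $H(X):=\sum_{Y\le X}H^+(Y)$, so that $H(B)=H(E)$. Each of $H^+(X)$ and $H(X)$ is the product of its values on the factors of $X$. For $F\in B$ we have
\begin{align}
H^+(F)&=t\sum_{X<F}H^+(X)\,[\rk F-\rk X-1]_t,\label{hplus}\\
H(F)&=\sum_{X<F}H^+(X)\,[\rk F-\rk X]_t.\label{hfull}
\end{align}

Let $\chi(X,Y):=\sum_{X\le Z\le Y}\mu(X,Z)t^{\rk Y-\rk Z}$ be the characteristic polynomial of the interval $[X,Y]$. Define the \emph{weight} of a face $S$ of $\Delta(B)$ by
\begin{equation}\label{weight}
w(S):=\prod_{F\in\widehat S}\frac{\chi(Z_S(F),F)}{t-1}.
\end{equation}
For a realizable matroid, the next lemma counts the points of the wonderful compactification stratum by stratum. Identities of this kind for all matroids appear in \cite{efmpv}. We include the short proof.

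\begin{lemma}\label{count}
$H(B)=\sum_{S\in\Delta(B)}w(S)$.
\end{lemma}

\begin{proof}
M\"obius inversion gives $\sum_{X\le Z<F}\chi(Z,F)=t^{\rk F-\rk X}-1$. Substituting this in \eqref{hfull}, we get
$$H(F)=\sum_{Z<F}H(Z)\frac{\chi(Z,F)}{t-1}\qquad(F\in B).$$
Apply this to each factor of $E$, then to each factor of each flat $Z$ that occurs, and so on.
\end{proof}

We also need a case of Stanley's modular factorization theorem.

\begin{thm}\label{stanley}
\cite{st1}. Let $Y$ be a coatom of an interval $[Z,F]$. Suppose that $\rk(X\cap Y)=\rk X-1$ for every $X\in[Z,F]$ with $X\not\le Y$. Then $\chi(Z,F)=(t-c)\chi(Z,Y)$, where $c$ is the number of atoms of $[Z,F]$ not below $Y$.
\end{thm}

The last lemma of this section is due to Volodin \cite[Lemma 6]{vol} for Boolean matroids. It underlies the binary filtrations of \cite{cfl}.

\begin{lemma}\label{addone}
Let $B\subsetneq B''$ be building sets on $M$, with $B''$ flag. Then some $F\in B''-B$ has exactly two factors in $B$ and is such that $B\cup\{F\}$ is a building set.
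\end{lemma}

\begin{proof}
The factors in $B$ of any member of $B''-B$ form a non-face of $\Delta(B'')$. Since $B''$ is flag, two of them have their join in $B''$. So some member of $B''$ has exactly two factors in $B$. Let $F$ be a maximal such member, with factors $A_1,A_2$.

Suppose that $G\in B$ meets $F$, say $G\cap A_1\ne\emptyset$. Then $G\vee F$ lies in $B''$. It is the join of $G\vee A_1\in B$ and $A_2\in B$, so it has at most two factors in $B$. If it has one, it lies in $B$. If it has two, it equals $F$ by maximality.
\end{proof}

\section{The flag complex $\Gamma(B)$ for a supersolvable matroid}

A \emph{weighted complex} is a finite simplicial complex $\Delta$ together with an integer $d$ and a function $w:\Delta\to\mathbb Z[t]$. For a face $\sigma$ put
$$h_\sigma:=\sum_{\tau\supseteq\sigma}w(\tau).$$
We regard $\Delta(B)$ as weighted by \eqref{weight}, with $d=\rk E-|\max B|$. Then $h_\emptyset=H(B)$ by Lemma \ref{count}. We regard a $(d-1)$-sphere as weighted by $w(\sigma)=(t-1)^{d-|\sigma|}$. Then $h_\sigma$ is the $h$-polynomial of the link of $\sigma$.

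A \emph{realization} of a weighted complex $\Delta$ consists of a flag complex $\Gamma$ and, for each vertex $v$ of $\Delta$, a set $U(v)$ of vertices of $\Gamma$, such that
\begin{equation}\label{real}
h_\sigma=(1+t)^{d-|\sigma|}\,f(\Gamma|_{U(\sigma)})(u)\qquad\text{for all }\sigma\in\Delta.
\end{equation}
Here $U(\sigma):=\bigcap_{v\in\sigma}U(v)$, which is the whole vertex set when $\sigma=\emptyset$, and $\Gamma|_U$ is the subcomplex induced on $U$. We call $\Delta$ \emph{good} if it is flag and has a realization. If $\Delta(B)$ is good, the case $\sigma=\emptyset$ says that $\gamma(B)=f(\Gamma)$.

\subsection{Joins and edge subdivisions}

In the \emph{join} of two weighted complexes the integers $d$ are added and the weights are multiplied. A join of good complexes is good. To see this, take the join of the two complexes $\Gamma$, and add to each set $U(v)$ all the vertices of the other one. The $0$-sphere is good, with $\Gamma=\{\emptyset\}$. So the \emph{suspension} of a good complex, its join with the $0$-sphere, is good.

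Let $e=\{a,b\}$ be an edge of a weighted complex $\Delta$. The \emph{subdivision} of $\Delta$ at $e$ has the same $d$ and a new vertex $z$. Faces not containing $e$ are kept, with their weights. Each face $\tau\cup e$, where $\tau\in\lk e$, is replaced by the faces
$$\tau\cup\{z\},\qquad\tau\cup\{z,a\},\qquad\tau\cup\{z,b\},$$
with weights $(t-1)w(\tau\cup e)$, $w(\tau\cup e)$ and $w(\tau\cup e)$ respectively. For a sphere this gives the weights of the subdivided sphere. The next proposition is the construction of \cite{ai2,vol2}, stated for arbitrary weights.

\begin{prop}\label{subdiv}
An edge subdivision of a good complex is good.
\end{prop}

\begin{proof}
A clique of the subdivision does not contain $e$. If it avoids $z$ it is a clique of $\Delta$. If it contains $z$, then replacing $z$ by $a$ and $b$ gives a clique of $\Delta$. So the subdivision is flag.

Let $(\Gamma,U)$ be a realization of $\Delta$. Form the flag complex $\Gamma'$ by adding a vertex $x$ whose set of neighbours is $U(e)$. Put $U'(z)=U(e)$. For a vertex $v$ of $\Delta$, put $U'(v)=U(v)\cup\{x\}$ if $v\in\lk e$, and $U'(v)=U(v)$ otherwise. We check \eqref{real} for the polynomials $h'_\sigma$ of the subdivision.
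\begin{itemize}
\item If $\sigma\in\lk e$, then $h'_\sigma=h_\sigma+th_{\sigma\cup e}$ and $U'(\sigma)=U(\sigma)\cup\{x\}$. The vertex $x$ adds $uf(\Gamma|_{U(\sigma\cup e)})$ to the $f$-polynomial, as required.
\item If $z\notin\sigma$ and $\sigma\notin\lk e$, then $h'_\sigma=h_\sigma$. As $\Delta$ is flag, some vertex of $\sigma$ is not in $\lk e$. So $U'(\sigma)=U(\sigma)$.
\item If $\sigma=\tau\cup\{z\}$ with $\tau\in\lk e$, then $h'_\sigma=(1+t)h_{\tau\cup e}$. If $\sigma$ is $\tau\cup\{z,a\}$ or $\tau\cup\{z,b\}$, then $h'_\sigma=h_{\tau\cup e}$. In each case $U'(\sigma)=U(\tau\cup e)$.\qedhere
\end{itemize}
\end{proof}

Apart from the weights, the following is a case of \cite[Theorem 4.2]{fm}.

\begin{lemma}\label{enlarge}
Let $B$ and $B'=B\cup\{F\}$ be building sets, where $F$ has exactly two factors $A_1,A_2$ in $B$. As a weighted complex, $\Delta(B')$ is either the suspension of $\Delta(B)$ or its subdivision at $\{A_1,A_2\}$.
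\end{lemma}

\begin{proof}
Since $B'$ is a building set, we have:
\begin{equation}\label{key}
\text{if $G\in B$ meets $F$ and $G\not\le F$, then $G\vee F\in B$.}
\end{equation}
No $B'$-nested set contains both $A_1$ and $A_2$. Let $S\subseteq B'$ be a set that does not contain both. Suppose first that $F\notin S$. Then $S$ is $B'$-nested if and only if it is $B$-nested, because the only $B$-nested antichain with join $F$ is $\{A_1,A_2\}$. Now suppose that $F\in S$, and put $S^*=(S-\{F\})\cup\{A_1,A_2\}$. We claim that $S$ is $B'$-nested if and only if $S^*$ is $B$-nested.

Assume that $S^*$ is $B$-nested. If $G\in S$ meets $F$ and $G\not\le F$, then $G>A_1$, say. By \eqref{key} we have $G\vee A_2\in B$, so $G>F$. Thus in an antichain of $S$ that contains $F$, the other members are disjoint from $F$. Replacing $F$ by $A_1,A_2$ gives an antichain of $S^*$ with the same join. Antichains avoiding $F$ were treated above, so $S$ is $B'$-nested.

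Assume that $S$ is $B'$-nested, and that some antichain in $S^*$ with at least two members has join $J\in B$. This antichain must contain $A_1$ or $A_2$, so each of its members is below $F$ or disjoint from $F$. If $J\le F$ then $J$ lies in one factor of $F$, which is impossible. Hence $J\vee F\in B$ by \eqref{key}. But $J\vee F$ is the join of $F$ with some members of $S$ disjoint from $F$, a contradiction. This proves the claim.

If $S$ is $B'$-nested and contains $F$, then
\begin{equation}\label{same}
\prod_{G\in S}\chi(Z_S(G),G)=\prod_{G\in S^*}\chi(Z_{S^*}(G),G).
\end{equation}
Indeed, $Z_S(G)=Z_{S^*}(G)$ for $G\in S-\{F\}$, and $[Z_S(F),F]$ is the product of the intervals $[Z_{S^*}(A_i),A_i]$ with $A_i\notin S$.

If $A_1$ or $A_2$ lies strictly below some $G\in\max B$, then $F<G$ by \eqref{key}. In this case $\max B'=\max B$, and the claim and \eqref{same} show that $\Delta(B')$ is the weighted subdivision. Otherwise $A_1,A_2\in\max B$, and $F$ replaces them in $\max B'$. The faces of $\Delta(B')$ are then $\tau$, $\tau\cup\{A_1\}$ and $\tau\cup\{A_2\}$ for $\tau\in\Delta(B)$. By \eqref{same} their weights are $(t-1)w(\tau)$, $w(\tau)$ and $w(\tau)$. This is the suspension.
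\end{proof}

\subsection{Modular hyperplanes}

It remains to treat $\Bmin$. The model is the map $\Mbar_{0,n+1}\to\Mbar_{0,n}$ that forgets a point (see Keel \cite{keel}), whose fibres are trees of projective lines.

In this subsection $M$ is connected of rank at least two, and $C$ is a modular hyperplane. Put $D=E-C$, and call $F^-:=F\cap C$ the \emph{trace} of a flat $F$. For distinct $a,b\in D$, let $\pi(a,b)$ be the unique element of $C$ in the flat $a\vee b$.

\begin{lemma}\label{flats}
Let $a\in D$.
\begin{enumerate}
\item The map $X\mapsto X\vee a$ is an isomorphism from $[\emptyset,C]$ to $[\{a\},E]$. Its inverse is $F\mapsto F^-$.
\item Let $F=X\vee a$ with $X\le C$. If $F\cap D=\{a\}$, the components of $F$ are $\{a\}$ and those of $X$. Otherwise they are those of $X$, with one component $X_0$ replaced by $X_0\vee a=X_0\cup(F\cap D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
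(1) The flat $(X\vee a)^-$ contains $X$ and is smaller than $X\vee a$, so it equals $X$. If $F$ contains $a$ and another element $b$ of $D$, then $\pi(a,b)\in F^-$ and $b\in\pi(a,b)\vee a$. So $F=F^-\vee a$.

(2) If $F\cap D=\{a\}$ then $a$ is a coloop of $M|F$. Suppose that $|F\cap D|\ge2$. For distinct $b,b',b''\in F\cap D$, the elements $\pi(b,b')$, $\pi(b,b'')$, $\pi(b',b'')$ coincide if $b\vee b'\vee b''$ has rank two. Otherwise they are distinct and lie in the rank two flat $(b\vee b'\vee b'')^-$, so they form a circuit. Hence all the elements $\pi(b,b')$ lie in one component $X_0$ of $X$, and $X_0\vee a=X_0\cup(F\cap D)$. This flat is connected, because each $\{b,b',\pi(b,b')\}$ is a circuit. Its rank and the ranks of the other components of $X$ add up to $\rk F$, which gives the result.
\end{proof}

So a flat $F\not\le C$ is connected exactly when it is a singleton, or when $F^-$ is connected and $|F\cap D|\ge2$. In particular $C$ is connected. Let $\Delta$ and $\Delta'$ be the weighted nested set complexes of the minimal building sets of $M$ and $M|C$. Primed symbols refer to $\Delta'$, so $d=d'+1$. For $\sigma\in\Delta'$ we have $\widehat\sigma=\sigma\cup\{C\}$. Define
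$$\cT(\sigma):=\{F\in\Bmin\mid F\not\le C,\ F^-\in\widehat\sigma\cup\{\emptyset\}\}.$$

Two members $X\vee a$ and $Y\vee a$ of $\cT(\sigma)$ that share an element $a\in D$ are comparable. Otherwise their traces $X,Y$ would be incomparable members of $\sigma$, so $X\vee Y$ would be disconnected, although $X\vee Y\vee a$ is connected. Hence $\cT(\sigma)$ is a rooted tree under inclusion. Its root is $E$ and its leaves are the singletons of $D$.

For $F\in\cT(\sigma)$ let $P(F)=\{G\in\cT(\sigma)\mid G\ge F\}$ be the path to the root, and put
\begin{align*}
S(\sigma,F)&:=(P(F)-\{E\})\cup(\sigma-\{G^-\mid G\in P(F)\}),\\
R(\sigma,F)&:=\begin{cases}S(\sigma,F)&\text{if $F$ is a leaf,}\\ S(\sigma,F)\cup\{F^-\}&\text{otherwise.}\end{cases}
\end{align*}
We say that these sets lie \emph{over} $\sigma$. We call $S(\sigma,F)$ \emph{small} if $F$ is not a leaf; it then has $|\sigma|$ members. We call $R(\sigma,F)$ \emph{large}; it has $|\sigma|+1$ members. Each such set determines $\sigma$, as its set of traces other than $\emptyset$ and $C$. It also determines $F$, as its least member not below $C$, or as $E$ if there is none.

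\begin{lemma}\label{faces}
Suppose that $\Delta'$ is flag. Then $\Delta$ is flag, and its faces are exactly the small and the large sets.
\end{lemma}

\begin{proof}
Let $S$ be a clique of $\Delta$, and put $\widehat S=S\cup\{E\}$. By Lemma \ref{flats}, a flat has at most one component not below $C$. So the members of $\widehat S$ not below $C$ form a chain. Let $F$ be its least member and fix $a\in F\cap D$.

The nonempty traces of the members of $\widehat S$ are pairwise nested. This is clear for two comparable members. Two incomparable members form a direct sum, and then so do their traces. As $\Delta'$ is flag, the nonempty traces form a set $\widehat\sigma$ with $\sigma\in\Delta'$. The chain is contained in $P(F)$.

Let $G\in P(F)-\{F\}$. Then $G^-\notin S$, since $G^-$ and $F$ are incomparable and have the connected join $G$. So $G^-$ is the trace of a member of the chain, and that member is $G^-\vee a=G$. Hence the chain is all of $P(F)$, and $S$ is $S(\sigma,F)$ or $R(\sigma,F)$.

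It remains to show that every set $R(\sigma,F)$ is nested. Its members below $C$ lie in the nested set $\widehat\sigma$. So consider an antichain $\{G,Y_1,\dots,Y_k\}$ in it, with $k\ge1$, $G\in P(F)$ and $Y_i\le C$. As $Y_i\not\le G$ we have $Y_i\ne F^-$. So no $Y_i$ is the trace of a member of $P(F)$.

Suppose that the join $J$ of this antichain is connected. Then $J^-=G^-\vee Y_1\vee\cdots\vee Y_k$ is connected. Since $\widehat\sigma$ is nested, $J^-$ is one of the flats being joined, and it is not $G^-$. So $J^-=Y_i$ for some $i$. But then $J\in P(F)$, a contradiction.
\end{proof}

\begin{lemma}\label{weights}
A large face over $\sigma$ has weight $w'(\sigma)$. A small face $S(\sigma,F)$ has weight $(t-c)w'(\sigma)$, where $c$ is the number of children of $F$ in $\cT(\sigma)$.
\end{lemma}

\begin{proof}
Let $S$ be $S(\sigma,F)$ or $R(\sigma,F)$, and fix $a\in F\cap D$. We compare the factors in \eqref{weight}.

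Let $Y\in S$ with $Y\le C$. No member of $\sigma$ strictly below $Y$ is the trace of a member of $P(F)$. Otherwise $Y\vee a$ would be connected and would lie in $P(F)-\{F\}$, which would give $Y\notin S$. So $Z_S(Y)=Z_\sigma(Y)$, and $Y$ contributes the same factor to $w(S)$ and to $w'(\sigma)$.

Let $G\in P(F)-\{F\}$. The nonempty traces of the members of $S$ strictly below $G$ are the members of $\sigma$ strictly below $G^-$. So $Z_S(G)=Z_\sigma(G^-)\vee a$. By Lemma \ref{flats}(1), the factor of $G$ in $w(S)$ equals the factor of $G^-$ in $w'(\sigma)$.

This leaves $F$. If $S$ is large then $Z_S(F)=F^-$, so $F$ contributes $1$. Every factor of $w'(\sigma)$ has then been used exactly once.

If $S$ is small then $Z_S(F)=Z_\sigma(F^-)=:Z$, and the factor of $F^-$ in $w'(\sigma)$ has not been used. By Lemma \ref{flats}(1) and Theorem \ref{stanley} we have $\chi(Z,F)=(t-c)\chi(Z,F^-)$, where $c$ is the number of flats $Z\vee b$ with $b\in F\cap D$. The components of $Z$ lie in $\sigma$. So by Lemma \ref{flats}(2), the component of $Z\vee b$ that meets $D$ lies in $\cT(\sigma)$. It is smaller than $F$, and it contains every member of $\cT(\sigma)$ that contains $b$ and is smaller than $F$. It is therefore the child of $F$ containing $b$. Hence the flats $Z\vee b$ are in bijection with the children of $F$.
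\end{proof}

Let $\cK$ be the set of connected flats $K\not\le C$ with $K^-\notin\{\emptyset,C\}$. Each $K\in\cK$ gives an edge $e_K=\{K,K^-\}$ of $\Delta$. For a face $S$ of $\Delta$ put
$$\cK(S):=\{K\in\cK\mid S\in\lk e_K\}.$$

\begin{lemma}\label{recursion}
Suppose that $\Delta'$ is flag, and let $S$ be a face over $\sigma$. If $S$ is large, then $\cK(S)=\emptyset$ and $h_S=h'_\sigma$. If $S$ is small, then $K^-$ is a vertex of $\lk\sigma$ for each $K\in\cK(S)$, and
$$h_S=(1+t)h'_\sigma+t\sum_{K\in\cK(S)}h'_{\sigma\cup\{K^-\}}.$$
\end{lemma}

\begin{proof}
If $K\in\cK(S)$, then $S\cup e_K$ is a face with $|S|+2$ members lying over $\sigma\cup\{K^-\}$. A face over $\tau$ has at most $|\tau|+1$ members. So $S$ is small and $K^-\notin\sigma$.

Next we list the proper inclusions among faces over $\sigma$. A small face inside $R(\sigma,G)$ is obtained by deleting $G^-$ or $G$. Deleting $G^-$ gives $S(\sigma,G)$. Deleting $G$ gives $S(\sigma,F)$, where $F$ is the parent of $G$. So a small face $S(\sigma,F)$ lies in $R(\sigma,G)$ exactly when $G$ is $F$ or a child of $F$.

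Any face containing $S$ lies over some $\tau\supseteq\sigma$. Fix such a $\tau$. Then $\cT(\sigma)\subseteq\cT(\tau)$. For $G\in\cT(\tau)$, let $p(G)$ be the least member of $\cT(\sigma)$ containing $G$. Given a face over $\tau$, delete its members with trace in $\tau-\sigma$. This does not affect whether it contains $S$, and it acts as follows:
$$S(\tau,G)\mapsto S(\sigma,p(G)),\qquad
R(\tau,G)\mapsto\begin{cases}R(\sigma,G)&\text{if }G\in\cT(\sigma),\\ S(\sigma,p(G))&\text{otherwise.}\end{cases}$$

If $S=R(\sigma,F)$, the only face over $\tau$ containing $S$ is therefore $R(\tau,F)$. It has weight $w'(\tau)$, so $h_S=h'_\sigma$.

Now let $S=S(\sigma,F)$ be small. The set $Q=p^{-1}(F)$ is a subtree of $\cT(\tau)$ with greatest member $F$, and it contains no singletons. The faces over $\tau$ containing $S$ are
\begin{itemize}
\item the small faces $S(\tau,G)$ with $G\in Q$;
\item the large face $R(\tau,F)$;
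\item the large faces $R(\tau,G)$, where $G$ is a child in $\cT(\tau)$ of a member of $Q$.
\end{itemize}
Write $c(G)$ for the number of children of $G$ in $\cT(\tau)$. By Lemma \ref{weights} the total weight of these faces is
$$w'(\tau)\Big(\sum_{G\in Q}(t-c(G))+1+\sum_{G\in Q}c(G)\Big)=w'(\tau)\big(1+t+t\,|Q-\{F\}|\big).$$

The set $Q-\{F\}$ consists of the $K\in\cK$ with $K^-\in\tau-\sigma$ and $p(K)=F$. The condition $p(K)=F$ says that $S\subseteq R(\sigma\cup\{K^-\},K)$. This is the only face over $\sigma\cup\{K^-\}$ that contains $e_K$, so the condition is equivalent to $K\in\cK(S)$. Hence $Q-\{F\}=\{K\in\cK(S)\mid K^-\in\tau\}$. Summing over $\tau$ gives the formula.
\end{proof}

\begin{prop}\label{modular}
If $\Delta'$ is good, then $\Delta$ is good.
\end{prop}

\begin{proof}
By Lemma \ref{faces}, $\Delta$ is flag. Let $(\Gamma',U')$ be a realization of $\Delta'$, and let $U'(\emptyset)$ and $U'(C)$ both denote the whole vertex set of $\Gamma'$. Form the flag complex $\Gamma$ by adding pairwise nonadjacent vertices $x_K$ for $K\in\cK$, where the set of neighbours of $x_K$ is $U'(K^-)$. For a vertex $G$ of $\Delta$ put
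$$U(G):=U'(G^-)\cup\{x_K\mid G\in\lk e_K\}.$$
Let $S$ be a face over $\sigma$. Since $\Delta$ is flag, $U(S)=U'(\sigma)\cup\{x_K\mid K\in\cK(S)\}$. Therefore
$$f(\Gamma|_{U(S)})=f(\Gamma'|_{U'(\sigma)})+u\sum_{K\in\cK(S)}f(\Gamma'|_{U'(\sigma\cup\{K^-\})}).$$
The number $d-|S|$ is $d'-|\sigma|$ if $S$ is large, and $d'-|\sigma|+1$ if $S$ is small. Multiplying by $(1+t)^{d-|S|}$ and using Lemma \ref{recursion}, we obtain \eqref{real}.
\end{proof}

\begin{thm}\label{strongthm}
If $B$ is a flag building set on a supersolvable matroid, then $\Delta(B)$ is good. So is every weighted complex obtained from such complexes by joins and edge subdivisions.
\end{thm}

\begin{proof}
In rank one we have $\Delta(\Bmin)=\{\emptyset\}$, with $d=0$ and weight $1$, and this is good. By Proposition \ref{modular} and induction on the rank, $\Delta(\Bmin)$ is good for every connected supersolvable matroid. In general $\Delta(\Bmin)$ is the join of the corresponding complexes for the components, so it is good.

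By Lemma \ref{addone} we can pass from $\Bmin$ to $B$ through building sets, adding one flat with two factors at a time. By Lemma \ref{enlarge} each step is a suspension or an edge subdivision. Joins and edge subdivisions preserve goodness, so both statements follow.
\end{proof}

Theorem \ref{mainthm} follows on taking $\Gamma(B)$ to be the flag complex in a realization of $\Delta(B)$.

\section{The flag complexes of $\Mbar_{0,n}$ and of some further spheres}

\subsection{The flag complex $\Gamma(\Bmin)$}

Let $M$ be connected and supersolvable, with chain $C_0<\cdots<C_r$. The \emph{level} of a flat $K$ is the least $j$ with $K\le C_j$. Unwinding Proposition \ref{modular} gives the following description.

The vertices of $\Gamma(\Bmin)$ are the connected flats of rank at least two that are not in the chain. Vertices of the same level are not adjacent. A vertex $K$ of level $j$ is adjacent to a vertex $K'$ of higher level exactly when either
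\begin{itemize}
\item $K'\cap C_j$ is $\emptyset$ or $C_j$, or
\item $\{K'\cap C_j,\ K,\ K\cap C_{j-1}\}$ is a nested set with three members.
\end{itemize}

For the complete graph on $\{1,\dots,n\}$, the connected flats correspond to the sets of at least two vertices, and the wonderful compactification is $\Mbar_{0,n+1}$. The vertices of its flag complex are the sets $I\subseteq\{1,\dots,n\}$ with $|I|\ge3$ that are not initial segments. Sets with the same maximum are not adjacent. If $m=\max I<\max J$, then $I$ and $J$ are adjacent exactly when the set $J\cap\{1,\dots,m\}$
\begin{itemize}
\item has at most one element, or
\item is disjoint from $I$, or
\item is a proper subset of $I-\{m\}$, or
\item properly contains $I$.
\end{itemize}

\begin{example}
For $n=6$ there are $38$ vertices. Each of the three vertices with maximum $4$ has five neighbours, and each of the ten vertices with maximum $5$ has three. All of these neighbours have maximum $6$. So the $f$-polynomial is $1+38u+45u^2$. This agrees with the even Betti numbers $1,42,127,42,1$ of $\Mbar_{0,7}$.
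\end{example}

\subsection{The flag complex of a $2$-sphere}

Any good complex may be used as a further starting point in Theorem \ref{strongthm}.

\begin{prop}
Every flag $2$-sphere is good.
\end{prop}

\begin{proof}
For a sphere with $n$ vertices, let $\Gamma$ consist of $n-6$ isolated vertices. We need sets $U(v)$ of size $\deg v-4$ that are disjoint for adjacent vertices. For the octahedron they are all empty.

Every other flag $2$-sphere has an edge $\{a,b\}$ whose contraction to a vertex $z$ is a flag $2$-sphere (see \cite[Sections 1 and 7]{choi}). Take a realization of the contraction. Since $\deg z-4=(\deg a-4)+(\deg b-4)$, we can split $U(z)$ into sets $U(a)$ and $U(b)$ of the right sizes. The two common neighbours of $a$ and $b$ are not adjacent, and they are the only other vertices whose degrees change. Add one new vertex to $\Gamma$ and put it in both of their sets.
\end{proof}

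Hence the $\gamma$-vector of any iterated edge subdivision of a join of flag spheres of dimension at most two is the $f$-vector of a flag complex. Such spheres need not be edge subdivisions of a cross-polytope. For instance, a join of icosahedra has no vertex whose link is a suspension.

\section{Flag building sets on cycles}

Let $M$ be the matroid of the $n$-cycle, where $n\ge4$. It has rank $n-1$. Its flats are $E$ and the sets with at most $n-2$ elements, and its connected flats are $E$ and the singletons.

Let $T$ be a tree with leaf set $E$ in which all other vertices have degree three. Deleting an edge of $T$ splits $E$ into two sets, which we call \emph{sides}. The sides contained in a given side $A$ are the sets of descendant leaves in a rooted binary tree on $A$. In particular, if $|A|\ge2$ then $A$ is the disjoint union of two sides $A_1,A_2$. Let $B(T)$ consist of $E$ and the sides with at most $n-2$ elements.

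\begin{lemma}
$B(T)$ is a flag building set.
\end{lemma}

\begin{proof}
Two sides that meet are comparable or have union $E$. So $B(T)$ is a building set.

Suppose that a pairwise nested antichain with at least two members has its join in $B(T)$. Its members are disjoint, and their union is a side or $E$. In the second case there are at least three members, and after discarding one the union is a side. So some side is partitioned into at least two pairwise nested sides. In its rooted binary tree, the sibling of a deepest part is also a part. The union of these two parts is a side, so their join is in $B(T)$. This is a contradiction.
\end{proof}

Call an edge of $T$ \emph{internal} if neither end is a leaf. There are $n-3$ internal edges. Let $T^\circ$ be the forest induced on the vertices that lie on three internal edges.

\begin{prop}\label{treeformula}
Let $s_j$ be the number of subtrees of $T^\circ$ with $j$ vertices. Then
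$$\gamma(B(T))=1+(n-3)u+\sum_{j\ge1}s_ju^{j+1}.$$
\end{prop}

\begin{proof}
The building set of a rooted binary tree with $m$ leaves, on the Boolean matroid, has Hilbert series $(1+t)^{m-1}$. Indeed, it is reached from the singletons by $m-1$ steps of Lemma \ref{enlarge}, all of them suspensions. So $H(A)=(1+t)^{|A|-1}$ for every side $A\in B(T)$. If $|A|\ge2$, the definition of $H(A)$ gives
$$H(A)=H^+(A)+H(A_1)H(A_2)-H^+(A_1)H^+(A_2).$$
Put $\kappa(A):=H^+(A)/(1+t)^{|A|}$. Then $\kappa$ vanishes on singletons, and otherwise
\begin{equation}\label{kappa}
\kappa(A)=u+\kappa(A_1)\kappa(A_2).
\end{equation}
Let $A$ be a side of an internal edge, and let $q$ be the end of that edge nearer to $A$. By \eqref{kappa} and induction, $\kappa(A)=u(1+\alpha(A))$. Here $\alpha(A)$ is the sum of $u^{|V|}$ over the vertex sets $V$ of those subtrees of $T^\circ$ that contain $q$ but not the other end of the edge.

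Now fix $e\in E$ and apply \eqref{hfull} with $F=E$. The flats $X$ avoiding $e$ are the proper subsets of $E-\{e\}$. They contribute $(1+t)^{n-2}$, by \eqref{hfull} for the rooted binary tree on $E-\{e\}$. The flats having $\{e\}$ as a factor contribute $0$.

In each remaining flat $X$, the factor containing $e$ is $E-A$, where $A$ is the side avoiding $e$ of an internal edge. For given $A$, these flats are the sets $(E-A)\cup Y$ in which $Y\subseteq A$ contains neither $A_1$ nor $A_2$. They contribute
$$H^+(E-A)\sum_YH^+(Y)\,[|A|-|Y|-1]_t.$$
By \eqref{hplus}, the same sum over all $Y\subsetneq A$ is $H^+(A)/t$. The terms with $Y\supseteq A_1$ add up to $H^+(A_1)H^+(A_2)/t$, and so do those with $Y\supseteq A_2$. Using \eqref{kappa}, the contribution of $A$ is therefore
\begin{align*}
\frac{H^+(E-A)\big(H^+(A)-2H^+(A_1)H^+(A_2)\big)}{t}
&=(1+t)^{n-2}\,\frac{\kappa(E-A)\,(2u-\kappa(A))}{u}.
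\end{align*}
Since $d=n-2$, we obtain
$$\gamma(B(T))=1+u\sum_A\big(1+\alpha(E-A)\big)\big(1-\alpha(A)\big),$$
with one term for each internal edge.

Consider a subtree of $T^\circ$ with $j$ vertices. It has $j-1$ edges, and $j+2$ further edges of $T$ leave it. All these edges are internal, and exactly one of the leaving edges leads towards $e$. So the subtree is counted $j+1$ times in $\sum\alpha(E-A)$, once in $\sum\alpha(A)$, and $j-1$ times in $\sum\alpha(E-A)\alpha(A)$. Its net coefficient is $(j+1)-1-(j-1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterthm}]
Take an edge and attach two rooted binary trees at each end. Choose the four trees to have at least two leaves each and $n$ leaves in all, and so that each of their non-leaf vertices has a leaf as a child. This is possible for all $n\ge8$. Then $T^\circ$ is a single edge, and Proposition \ref{treeformula} gives
$$\gamma(B(T))=1+(n-3)u+2u^2+u^3.$$
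A simplicial complex with a triangle has at least three edges, so this is not an $f$-polynomial.

For the second statement, start from a tree with four vertices of degree three and six leaves. Attach to each leaf two rooted binary trees with two leaves each. The result $T$ has $24$ leaves, and $T^\circ$ is the tree we started from. It has $12$ subtrees with three vertices. It has $16$ subtrees with four vertices, namely four stars and twelve paths. So $\gamma_4=12$ and $\gamma_5=16$. Since $12=\binom54+\binom43+\binom32$, Macaulay's inequality would require $\gamma_5\le\binom65+\binom54+\binom43=15$.
\end{proof}

\end{document}
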